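\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Vect}{\mathfrak{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
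\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Single Lie Brackets:\\ Continuous Choice and Analytic Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the equation $[Y,Z]=X$ for smooth vector fields on a manifold can be solved with $(Y,Z)$ depending continuously on $X$ if and only if no component of the manifold is a circle. On a closed connected manifold of dimension at least two, the factors can be taken to depend smoothly on $X\ne0$ and to obey a square-root estimate; differentiability at $X=0$ is impossible in general. We also show that every real analytic vector field is a single bracket of real analytic vector fields. Neither existence theorem requires compactness or orientability.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $M$ be a manifold without boundary. We give its Lie algebra $\Vect(M)$ of smooth vector fields, with $[Y,Z]=YZ-ZY$, the topology of $C^\infty$ convergence on compact sets. Zeng \cite{Zeng} proved that on a closed manifold every $X\in\Vect(M)$ is a single bracket. As that paper points out, its construction relies on smooth cutoffs and gives no continuous choice of the factors. We remove both limitations, on all manifolds. A \emph{section of the bracket} is a map $X\mapsto(Y_X,Z_X)$ from $\Vect(M)$ to $\Vect(M)^2$ with $[Y_X,Z_X]=X$.

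\begin{theorem}\label{thm:cont}
Let $M$ be a smooth manifold of dimension $n\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The bracket has a continuous section if and only if no component of $M$ is a circle. For $n\ge2$ the section can be chosen so that $Y_X,Z_X$ have compact support whenever $X$ does.
\item If $M$ is closed and connected and $n\ge2$, there is a continuous section which is smooth on $\Vect(M)\setminus\{0\}$ and positively homogeneous of degree $1/2$. For every $k$ and every $0<\eta\le1/2$ there are $l$ and $C$ such that it satisfies
\begin{equation}\label{eq:sqrt}
 \|Y_X\|_{C^k}+\|Z_X\|_{C^k}\le C\,\|X\|_{C^0}^{1/2-\eta}\,\|X\|_{C^l}^{\eta}.
\end{equation}
\item If $M$ is closed and a section has all directional derivatives at $X=0$, then $Y_0,Z_0$ are linearly independent at every point. In particular, no such section exists when the Euler characteristic of $M$ is nonzero.
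\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:an}
Let $M$ be a real analytic manifold, compact or not. For every real analytic vector field $X$ on $M$ there are real analytic vector fields $Y,Z$ on $M$ with $[Y,Z]=X$.
\end{theorem}

The total exponent $1/2$ in \eqref{eq:sqrt} is optimal, because the bracket is bilinear. Theorem~\ref{thm:an} says that in positive dimension the Lie algebra of analytic vector fields is perfect and has bracket width one.

The single-bracket question is due to Greilhuber \cite{Greilhuber}, and \cite{Zeng} is the closest earlier work. We do not use the theorem of \cite{Zeng}, but we borrow two devices from its Section~3: a rectangular loop of diffeomorphisms, and a shear which turns a transverse shift into a scalar one.

The algebraic analogue of Theorem~\ref{thm:an} is false. Dubouloz, Kunyavskii, and Regeta \cite{DKR} found smooth affine curves whose algebraic vector fields have bracket width greater than one. Andrist and Regeta \cite{AR} proved the upper bound $(n+1)^2$ for smooth affine varieties of dimension $n$. On the side of Theorem~\ref{thm:cont}, Haller, Rybicki, and Teichmann \cite{HRT} write a diffeomorphism near the identity as a product of four commutators which depend smoothly on it.

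Each theorem has its own difficulty. The construction in \cite{Zeng} starts from a point where $X\neq0$. A continuous section has to pass from one such point to another, and has to stay under control as $X$ tends to zero on all or part of $M$. We use many points at once, with weights, and keep every estimate polynomial. In the analytic case the fields $Y,Z$ cannot be patched from local pieces. We construct a smooth solution at which the linearized equation has a differential right inverse, and deform it to an analytic solution by Newton's method. This last strategy goes back to Nash \cite{Nash}, Greene and Jacobowitz \cite{GJ}, and Gromov \cite[\S2.3]{Gromov}. Here the order of the right inverse may be unbounded on $M$, since $X$ may have zeros of arbitrarily high order.

Section~\ref{sec:box} removes an error supported in a box, and Section~\ref{sec:transport} moves all errors into boxes. Sections~\ref{sec:straight}--\ref{sec:obstruction} prove Theorem~\ref{thm:cont}. Sections~\ref{sec:spanning}--\ref{sec:analytic}, which do not depend on those three, prove Theorem~\ref{thm:an}. Section~\ref{sec:cotangent} restates the results for Poisson brackets.

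Manifolds are second countable, and objects are smooth unless called analytic. The flow of $Y$ is $\varphi^Y_s$. A map between open subsets of Fr\'echet spaces is \emph{smooth} if it takes smooth curves to smooth curves; such a map is continuous \cite[Theorem~4.11]{KM}. We use transversality, the Hopf degree theorem, and the disk theorem \cite{Hirsch}. The last of these says that two embeddings of a compact convex body of $\R^n$ in a connected $n$-manifold without boundary differ by a compactly supported diffeomorphism, provided that they induce the same orientation if the manifold is orientable.

Both theorems reduce to connected $M$, and dimension zero is trivial. On the line,
\[
 h\,\partial_t=[\partial_t,H\partial_t],\qquad H(t)=\int_0^th,
\]
which is continuous in $h$ and preserves analyticity. On $\R/\mathbb Z$ the same formula applies if $H(1)=0$. Otherwise, as in \cite{Greilhuber,Zeng}, put $b^2=|H(1)|/2\pi$ and use the fields $b\cos(H/b^2)\partial_t$ and $b\sin(H/b^2)\partial_t$, which are analytic when $h$ is. Thus, except in Section~\ref{sec:obstruction}, we assume that $M$ is connected and $n\ge2$.

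\section{Exact correction in a box}\label{sec:box}

We write $(t,u)\in\R\times\R^{n-1}$ and $\partial_i=\partial/\partial u^i$, and put
\[
 D_\varrho=\{|u|\le\varrho\},\qquad T_\varrho=[-\varrho,\varrho]\times D_\varrho,\qquad R=20.
\]
A \emph{box} is a chart defined near $T_{3R}$, and its \emph{core} is $T_1$. For a compactly supported diffeomorphism $\Psi$ of $\R^n$, define
\[
 I(\Psi)(u)=\int_\R(\Psi^*\partial_t-\partial_t)(t,u)\,dt\in\R^n .
\]
This is additive on diffeomorphisms with disjoint supports. If $L(t,u)=(t_0+\delta t+\delta'u^1,u)$ with $\delta>0$, then $L_*\partial_t=\delta\partial_t$, and a change of variable gives
\begin{equation}\label{eq:conj}
 I(L\Psi L^{-1})=DL\cdot I(\Psi).
\end{equation}

The next lemma adapts \cite[Lemmas~3.1 and~3.2]{Zeng}. There the loop is repeated a number of times that depends on the data. We use exactly $2n$ loops, so that the result is given by one formula.

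\begin{lemma}[Prescribed average]\label{lem:average}
Let $W:\R^{n-1}\to\R^n$ be supported in $D_1$, and let $\mu\in[0,1]$. There is a diffeomorphism $\Psi_{W,\mu}$, depending smoothly on $(W,\mu)$ and supported in a fixed compact subset of $(0,1)\times\inte D_R$, such that
\[
 I(\Psi_{W,\mu})=\mu^2W,\qquad \Psi_{W,0}=\id .
\]
Its Jacobian determinant is at least $c\,(1+\|W\|_{C^0})^{-2}$, with $c>0$ fixed.
\end{lemma}

\begin{proof}
Fix a function $B(u)$ supported in $\inte D_R$, equal to one near $D_2$, with $|\nabla B|\le1/10$. Let $k(u)\ge0$ be supported in $D_2$, let $|\alpha|\le1$, and let $1\le i\le n-1$. Put
\[
 a=-\frac{k}{1+k}\in(-1,0],\qquad P=\int_{-\infty}^{u^i}a\,du^i,
\]
so that $|P|\le4$. Let $(A(t),C(t))$ run through the rectangle
\[
 (0,0)\to(\alpha,0)\to(\alpha,1)\to(0,1)\to(0,0),
\]
with a fixed smooth parametrization that is stationary outside a compact subset of $(0,1)$. Put $z=A+CP$, and let $\Psi$ replace the coordinate $u^i$ by $F=u^i+Bz$. Then
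\[
 \partial_iF=1+Ca\ge\frac1{1+k}\quad\text{on }D_2,\qquad
 \partial_iF=1+z\,\partial_iB\ge\frac12\quad\text{off }D_2 .
\]
So $\Psi$ is a diffeomorphism, and $\Psi^*\partial_t=\partial_t-(\partial_tF/\partial_iF)\,\partial_i$. For fixed $u\notin D_2$ the form $B\,dz/(1+z\,\partial_iB)$ is exact, so $I(\Psi)(u)=0$. For $u\in D_2$,
\[
 \oint\frac{dA+P\,dC}{1+Ca}=\alpha-\frac{\alpha}{1+a}=-\alpha k .
\]
Hence $I(\Psi)=\alpha k\,\partial_i$. If $\alpha=0$ and $k=0$, then $\Psi=\id$.

Fix $\chi$ supported in $D_2$ and equal to one on $D_1$. For a function $K$ supported in $D_1$, the two choices
\[
 \alpha=\pm\mu,\qquad k=\tfrac14\mu\,(K\pm\chi)^2
\]
contribute $\mu^2K\partial_i$ in total. By \eqref{eq:conj}, conjugation by $L$ keeps the direction $\partial_i$ if $\delta'=0$, and changes $\partial_1$ to $\partial_1+\delta\partial_t$ if $\delta'=\delta$. Fix a small $\delta$ and expand $W$ in the basis $\partial_1,\dots,\partial_{n-1},\partial_1+\delta\partial_t$. Conjugate the corresponding $2n$ diffeomorphisms into disjoint slabs of $\{0<t<1\}$, and compose them.
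\end{proof}

\begin{lemma}[Correction in a box]\label{lem:box}
Let $X,Y,Z$ be fields on $T_R$ such that $Y=c\,\partial_t$ for a constant $c>0$, and $E=X-[Y,Z]$ is supported in $T_1$. Let $[t_j,t_j+\delta]\subset(-R,R)$ be finitely many disjoint intervals, and let $\alpha_j>0$ and $\mu_j\ge0$ satisfy $\sum\mu_j^2=1$ and
\[
 X=\alpha_j\partial_t\quad\text{on }[t_j,t_j+\delta]\times D_R\quad\text{whenever }\mu_j\ne0 .
\]
Then $Y,Z$ can be changed on a compact subset of $\inte T_R$ so that their bracket becomes $X$. The same holds if $Z$, instead of $Y$, equals $c\,\partial_t$.
\end{lemma}

\begin{proof}
Put $L_j(t,u)=(t_j+\delta t,u)$ and
\[
 W_j=-\alpha_j^{-1}(DL_j)^{-1}\int E\,dt,\qquad
 \Psi=\prod_jL_j\Psi_{W_j,\mu_j}L_j^{-1}.
\]
By \eqref{eq:conj} and Lemma~\ref{lem:average}, $\int(\Psi^*X-X)\,dt=-\int E\,dt$. Therefore
\[
 U=c^{-1}\int_{-R}^t(\Psi^*X-X+E)\,dt
\]
has compact support in $\inte T_R$, and $[Y,Z+U]=\Psi^*X$. The new pair is $(\Psi_*Y,\Psi_*(Z+U))$. For the last assertion use $[Y,Z]=[Z,-Y]$.
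\end{proof}

\section{Transport of errors into disjoint boxes}\label{sec:transport}

Let $N$ be a connected manifold of dimension $n\ge2$ which is compact or has no boundary. Fix a collar $[0,1]\times\partial N$ with coordinate $r$, and a sign for each boundary component. Put $N'=N\setminus\{r\le1/4\}$. Conditions on $r$ are vacuous when $\partial N$ is empty.

Fix $\beta(u)\ge0$ supported in $D_1$ with $\beta(0)=1$. Fix $h(t)$ with $h'(0)>0$, $th(t)>0$ for $t\ne0$, and $h=\operatorname{sgn}t$ for $|t|\ge1$. The field
\begin{equation}\label{eq:model}
 S_\pm=\pm\beta(u)h(t)\,\partial_t+\sum_iu^i\partial_i
\end{equation}
has a single zero, which is nondegenerate of index $\pm1$. It commutes with $\partial_t$ outside $T_1$.

\begin{lemma}[A system of boxes]\label{lem:system}
There are a field $S$ on $N$, equal to $\pm\partial_r$ on the collar with the given signs, and a locally finite family of boxes in $N'$ with pairwise disjoint sets $T_{3R}$, with the following properties.
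\begin{enumerate}[label=\textup{(\roman*)}]
\item Each box is either \emph{regular}, with $S=c\,\partial_t$ for a constant $c>0$, or \emph{singular}, with $S=S_\pm$. The singular boxes miss the collar and contain all zeros of $S$.
\item Let $F\subset N\setminus\{r<1/2\}$ be closed and contain no zero of $S$. Then $F$ is covered by relatively compact open sets $U_k$, with times $\tau_k\in\R$, such that $\varphi^S_{\tau_k}(\overline U_k)$ lies in the interior of a regular core. The tracks of the $\overline U_k$ between times $0$ and $\tau_k$ form a locally finite family of compact subsets of $N'$.
\item If $F$ misses $\inte T_{2R}$ in every singular box, the tracks can be taken to miss $T_R$ in every singular box.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\pm\partial_r$ to a field with nondegenerate zeros. By the Hopf degree theorem we can change it near each zero, without creating new zeros, so that it equals $S_+$ or $S_-$ on $T_{4R}$ in a small chart. Take these charts disjoint from each other and from the collar. They are the singular boxes. Let $F_0$ be the complement of $\{r<1/2\}$ and of their sets $\inte T_{4R}$.

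We next choose disjoint transversals, as in Wilson \cite{Wilson}. Take a locally finite sequence of compact flow boxes $[-\epsilon,\epsilon]\times D_2$ of $S$, lying in $N'$ and missing the singular sets $T_{3R}$, whose parts $[-\epsilon,\epsilon]\times D_1$ cover $F_0$. Suppose that finitely many disjoint compact transverse disks have been chosen, and consider the next flow box. Each segment $[-\epsilon,\epsilon]\times\{u\}$ meets those disks in finitely many points. So each $u\in D_1$ is the center of a closed disk $D'\subset\inte D_2$ such that $\{t\}\times D'$ misses them for an interval of values of $t$. Select finitely many such $D'$ which still cover $D_1$ after being shrunk concentrically by the factor $4R$, and place them at distinct heights $t$. Continuing, we get a locally finite family of disjoint disks. Thicken them slightly along the flow to get disjoint regular boxes in which they become $\{0\}\times D_{3R}$. Every point of $F_0$ flows, within one flow box, into the interior of a regular core.

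In a singular box, a point of $T_{4R}\setminus\inte T_\varrho$, where $\varrho>0$, flows to $F_0$ without entering $\inte T_\varrho$. Indeed, if $|u|\ge\varrho$, use the forward flow, along which $|u|$ grows exponentially. Otherwise $|t|\ge\varrho$. For $S_+$ use the forward flow: $|t|$ does not decrease, and either $|u|$ grows exponentially or $u=0$ and $|t|$ grows at a rate bounded below. For $S_-$ use the backward flow: $|t|$ does not decrease and $\beta(u)\to1$, so $|t|$ is unbounded.

Thus each point of $F$ reaches the interior of a regular core along an orbit segment lying in one flow box and at most one singular chart. Small neighborhoods of these points give (ii) and (iii), by compactness and local finiteness of the flow boxes and charts.
\end{proof}

Let $Y$ be sufficiently close to $S$ in the strong $C^1$ topology. Then (ii) and (iii) hold for the flow of $Y$, with the same $U_k$ and $\tau_k$. Choose $\chi_k$ supported in $U_k$ with $\sum\chi_k=1$ on $F$. We have $\frac{d}{ds}(\varphi^Y_s)_*E=-[Y,(\varphi^Y_s)_*E]$. Hence, for every field $E$ supported in $F$,
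\begin{equation}\label{eq:transport}
 E-[Y,Q]=\sum_k(\varphi^Y_{\tau_k})_*(\chi_kE),
 \qquad\text{where}\quad
 Q=\sum_k\int_0^{\tau_k}(\varphi^Y_s)_*(\chi_kE)\,ds .
\end{equation}
The remainder $E-[Y,Q]$ is supported in the regular cores, and $Q$ is supported in the tracks.

\section{Straightening with polynomial bounds}\label{sec:straight}

In this section $N$ is compact and carries a Riemannian metric. Our data are a field $X$ with $\|X\|_{L^2}=1$ and, in Section~\ref{sec:section}, a section $V$ of $TN|_{\partial N}$. A function, map, or field constructed from the data is \emph{moderate} if it depends smoothly on them and, for every $k$, its $C^k$ norm is at most
\[
 C\,(1+\|X\|_{H^l}+\|V\|_{C^l})^q
\]
for some $C,l,q$ independent of the data. For a positive number or a diffeomorphism we require the same of its inverse. For an indexed family the bounds are to be uniform in the index.

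Sums, products, derivatives, integrals over bounded intervals, and compositions of moderate objects are moderate. The inverse of a diffeomorphism is controlled by the diffeomorphism and a lower bound for its Jacobian. By Gronwall's inequality for the variational equations, two kinds of flow are moderate:
\begin{itemize}
\item the flow, for bounded time, of a moderate field whose $C^1$ norm is uniformly bounded;
\item the flow, for time $O(\log\tau)$ with $\tau\ge2$ moderate, of a field that is uniformly bounded in each $C^k$.
\end{itemize}
In particular, the formulas in Lemma~\ref{lem:box} give a moderate pair if $X,Y,Z,\delta,\alpha_j$ are moderate and the $\mu_j$ depend smoothly on the data. The number of intervals plays no role, because the factors of $\Psi$ have disjoint supports.

\begin{lemma}[Weighted straightening]\label{lem:straight}
Fix a chart $\R^n\to N'$. There is a fixed sequence $t_j\in[-1,1]$ for which the following holds. One can assign to $X$ a moderate diffeomorphism $\Phi$ of $N$, moderate positive numbers $J$, $\lambda<1$, $\delta<1$, $\alpha_j$, and weights $\mu_j\ge0$ depending smoothly on $X$, such that:
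\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi(r,x)=(\lambda r,x)$ for $r\le1/4$;
\item $\mu_j=0$ for $j\ge2J$, $\sum\mu_j^2=1$, and the intervals $[t_j-\delta,t_j+\delta]$ with $j\le2J$ are disjoint;
\item $\Phi^*X=\alpha_j\partial_t$ on $[t_j,t_j+\delta/8]\times D_R$ whenever $\mu_j\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a cube $\Omega\subset T_1$ centered at the origin, and put $\tau=2+\|X\|_{H^{n+1}}^2$. Thus $\|X\|_{C^1}\le C\tau$.

\emph{Step 1: bringing a nonzero value into $\Omega$.}
Choose a positive density on $N$ that is Euclidean near the origin and a product near $\{r\le1/4\}$. Consider
\[
 \xi_0=\chi_1(r)\,r\partial_r-c_0\,\chi_2(x)\,x/|x|^n,
\]
where $\chi_1$ equals one near $\{r\le1/4\}$, $\chi_2$ equals one near the origin, and the two supports are disjoint. The divergence of $\xi_0$ is one near $\{r\le1/4\}$ and zero on a punctured neighborhood of the origin. Its integral over $N\setminus\{0\}$ is $c_0|S^{n-1}|$, and we choose $c_0>0$ to make this $\vol N$. Then $1-\dv\xi_0$ extends to a smooth function of integral zero with compact support in the connected manifold $N'$. It is therefore the divergence of a smooth field $\xi_1$ with compact support in $N'$.

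The field $\xi=\xi_0+\xi_1$ points inward along the boundary of a small ball $B\subset\Omega$ about the origin. Change it inside $B$ to make it smooth. Now $B$ is forward invariant and $\dv\xi=1$ outside $B$. Put $g=\varphi^\xi_{\log(1/\lambda)}$. On the set $g^{-1}(N\setminus B)$ the map $g$ multiplies volume by $1/\lambda$, so this set has volume at most $\lambda\vol N$.

Since $\|X\|_{L^2}=1$ and $|X|\le C\tau$, the set $\{|X|\ge c\}$ has volume at least $c\tau^{-2}$ for a fixed $c>0$. Take $\lambda=c_1\tau^{-2}$ with $c_1$ small. Then $g$ carries a point of this set into $B$. The field $X_1=g_*X$ is moderate. If $\rho=\tau^b$ with a large fixed $b$, we obtain
\begin{equation}\label{eq:point}
 \sup_{T_R}|DX_1|\le\rho,\qquad |X_1(p)|\ge4/\rho\quad\text{for some }p\in\Omega .
\end{equation}
The point $p$ will not enter the construction, so it need not depend continuously on $X$.

\emph{Step 2: the weights.}
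Let $\kappa>0$ be a small constant. Fix a finite $\kappa/2$-dense subset of the unit sphere. List all pairs $(\Omega_j,e_j)$, consisting of a dyadic subcube of $\Omega$ and a vector in this set, in order of nonincreasing size. The side of $\Omega_j$ is comparable to $j^{-1/n}$. We can therefore choose inductively $p_j=(t_j,u_j)\in\Omega_j$ with $|t_j-t_i|\ge cj^{-2}$ for $i<j$. Put
\[
 v_j=X_1(p_j),\qquad J=C_2\rho^{2n},\qquad\delta=c_2J^{-2}.
\]
If $C_2$ is large, \eqref{eq:point} shows that some $j$ satisfies
\begin{equation}\label{eq:good}
 j\le J,\qquad |v_j|\ge2/\rho,\qquad \bigl|v_j/|v_j|-e_j\bigr|\le\kappa .
\end{equation}
If $c_2$ is small, the intervals in (ii) are disjoint and $\delta\rho^2\le\kappa$.

Multiplying three fixed cutoff functions of $j/J$, $\rho|v_j|$, and $v_j/|v_j|-e_j$, we get numbers $\omega_j\in[0,1]$, smooth in $X$, which equal one under \eqref{eq:good} and vanish unless
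\[
 j<2J,\qquad |v_j|>1/\rho,\qquad \bigl|v_j/|v_j|-e_j\bigr|<2\kappa .
\]
Fix $\theta_1,\theta_2:[0,1]\to[0,1]$ with $\theta_1=0$ near $0$, $\theta_1=1$ on $[1/2,1]$, $\theta_2=0$ on $[0,1/2]$, and $\theta_2(1)=1$. Set
\[
 s_j=\theta_1(\omega_j),\qquad \mu_j=\theta_2(\omega_j)\Big/\Big(\sum_i\theta_2(\omega_i)^2\Big)^{1/2}.
\]
Then (ii) holds, and $s_j=1$ whenever $\mu_j\ne0$. Put $\alpha_j=\rho^{-1}\theta_3(\rho|v_j|)$, where $\theta_3\ge1/2$ is constant near zero and $\theta_3(s)=s$ for $s\ge1$. Thus $\alpha_j=|v_j|$ when $\omega_j>0$.

\emph{Step 3: straightening near $p_j$.}
Suppose $\omega_j>0$. To each of the finitely many vectors $e_j$ assign a rotation $O_j$ taking $\partial_t$ to $e_j$. Assign also an isotopy $O_{j,s}$, supported in the open unit ball, with $O_{j,0}=\id$ and $O_{j,1}=O_j$ on $\{|x|\le1/2\}$. On the unit ball the field
\[
 V_j(x)=|v_j|^{-1}O_j^{-1}X_1(p_j+\delta O_jx)
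\]
is $O(\kappa)$-close to $\partial_t$ in $C^1$. Hence $\Theta_j(t,u)=\varphi_t^{V_j}(0,u)$ is $O(\kappa)$-close to the identity in $C^1$ on $\{|x|\le1/2\}$, and $\Theta_j^*V_j=\partial_t$. Fix $\chi$ supported in $\{|x|<1/2\}$ and equal to one on $\{|x|\le1/4\}$. For small $\kappa$,
\[
 O_{j,s_j}\circ\bigl(\id+s_j\chi\,(\Theta_j-\id)\bigr)
\]
is a diffeomorphism. Let $\psi_j$ be its conjugate by $x\mapsto p_j+\delta x$. If $s_j=1$, then $\psi_j^*X_1=\alpha_j\partial_t$ on the ball of radius $\delta/4$ about $p_j$.

It remains to compress a slab into this ball. Let $\zeta_j$ be the field $u_j-u$ on $\R^{n-1}$, multiplied by a fixed compactly supported cutoff equal to one on $D_R$. Fix $\theta_4$ supported in $(-1,1)$ and equal to one on $[-1/8,1/8]$. Define
\[
 G_j(t,u)=\bigl(t,\varphi^{\zeta_j}_{\ell_j(t)}(u)\bigr),\qquad
 \ell_j(t)=s_j\,\theta_4\Big(\frac{t-t_j}{\delta}\Big)\log\frac{20R}{\delta}.
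\]
If $s_j=1$, then on $[t_j,t_j+\delta/8]\times D_R$ this map is $(t,u)\mapsto\bigl(t,u_j+\frac{\delta}{20R}(u-u_j)\bigr)$. It preserves $\partial_t$ there and takes values in the ball just mentioned.

The diffeomorphism $\psi_jG_j$ is supported in $|t-t_j|<\delta$ and is the identity when $s_j=0$. Defining it to be the identity when $\omega_j=0$ therefore keeps it smooth in $X$. These diffeomorphisms are moderate and have disjoint supports. Take $\Phi=g^{-1}\circ\prod_j\psi_jG_j$. Property (i) holds because $\xi=r\partial_r$ for $r\le1/4$.
\end{proof}

\section{Construction of the continuous section}\label{sec:section}

\begin{proposition}[Moderate solution on a compact manifold]\label{prop:compact}
Let $N$ be compact, with the collar and signs of Section~\ref{sec:transport}. To data $(X,V)$ with $\|X\|_{L^2}=1$ one can assign moderate fields $Y,Z$, and a moderate number $w\in(0,1/4)$ depending only on $X$, such that
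\[
 [Y,Z]=X,\qquad Y=\pm\partial_r\ \text{ on }\{r\le w\},\qquad Z|_{\partial N}=V .
\]
\end{proposition}

\begin{proof}
Take $S$ and the finitely many boxes from Lemma~\ref{lem:system}. Apply the disk theorem to one box at a time, in the connected complement in $N'$ of those already treated. This gives a chart $\R^n\to N'$ in which the set $T_R$ of the $i$th box is embedded by $(t,u)\mapsto(t,A_i(u))$. Here $A_i$ is an affine map, of whichever orientation is needed, with $A_i(D_R)\subset D_R$. All these choices are independent of the data.

Apply Lemma~\ref{lem:straight} in this chart. The straightened slabs then cross every box. Put
\[
 \gamma=\frac{c}{1+\|\Phi^*X\|_{H^{n+1}}^2},\qquad
 X'=\gamma\,\Phi^*X,\qquad V'=\gamma\lambda^{-1}\Phi^*V .
\]
By the choice of the constant $c>0$ we can make $\|X'\|_{C^1}$ uniformly as small as we wish.

In each singular box set $Y_1=S-\chi\int_0^tX'\,dt$, where $\chi$ equals one near $T_{2R}$ and is supported in $\inte T_{3R}$. Elsewhere set $Y_1=S$. Using fixed cutoffs, choose $Z_1$ equal to $\partial_t$ near each singular $T_{2R}$, and equal to $V'\pm\int_0^rX'\,dr$ on $\{r\le3/4\}$. The error $X'-[Y_1,Z_1]$ vanishes on $\{r\le3/4\}$. On a singular $T_{2R}$ it equals $[\partial_t,S_\pm]$, which is supported in the core.

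Let $E$ be the rest of the error. It is supported in the complement $F$ of $\{r<1/2\}$ and of the singular sets $\inte T_{2R}$. Since $Y_1$ is $C^1$-close to $S$, formula \eqref{eq:transport} applies to $Y_1$ and $E$. It gives a moderate field $Q$ which vanishes on $\{r\le1/4\}$ and on each singular $T_R$, and $X'-[Y_1,Z_1+Q]$ is supported in the cores.

On a regular $T_R$ the field $Y_1$ is a fixed positive multiple of $\partial_t$. On a singular $T_R$ we have $Z_1+Q=\partial_t$. Lemma~\ref{lem:box} thus applies in every box, with the intervals $[t_j,t_j+\delta/8]$, the constants $\gamma\alpha_j$, and the weights $\mu_j$. We obtain a moderate pair with $[Y',Z']=X'$, $Y'=\pm\partial_r$ on $\{r\le1/4\}$, and $Z'|_{\partial N}=V'$. Finally, take
\[
 Y=\lambda^{-1}\Phi_*Y',\qquad Z=\lambda\gamma^{-1}\Phi_*Z',\qquad w=\lambda/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}(b)]
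For $X\ne0$ put $\epsilon=\|X\|_{L^2}$. Apply Proposition~\ref{prop:compact} to $X/\epsilon$ on $N=M$, and multiply both fields by $\epsilon^{1/2}$. Send $0$ to $(0,0)$. This section is homogeneous and is smooth away from zero. For each $k$ there are $l',q$ with
\[
 \|Y_X\|_{C^k}+\|Z_X\|_{C^k}\le C\epsilon^{1/2}\|X/\epsilon\|_{H^{l'}}^q
 \le C'\epsilon^{1/2}\|X/\epsilon\|_{H^{l}}^{ql'/l}\qquad(l\ge l'),
\]
by interpolation between $L^2$ and $H^l$. Taking $l\ge ql'/\eta$ gives \eqref{eq:sqrt}, which implies continuity at zero.
\end{proof}

On a noncompact manifold $X$ may tend to zero on one region while staying large on the next. We cut $M$ into compact pieces and let the first field degenerate along the cuts at a rate determined by $X$.

\begin{proof}[Proof of existence in Theorem~\ref{thm:cont}(a)]
It remains to treat a connected noncompact $M$ with $n\ge2$. Cut $M$ along regular levels, tending to infinity, of a proper nonnegative function. This gives a locally finite family of compact connected pieces. Each component $\Sigma$ of a cut borders two pieces $N_-$ and $N_+$. Choose disjoint collars $[-1,1]\times\Sigma$, with coordinate $t$ and $\pm t\ge0$ in $N_\pm$, and a metric that is a product on them. In each piece use $r=|t|$, with the signs for which $\pm\partial_r=\partial_t$.

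Let $X$ range over a bounded subset of $\Vect(M)$. We write $A\lesssim B^{p-}$ if $A\le C_\eta B^{p-\eta}$ for every small $\eta>0$. The constants may depend on the bounded set, the piece, and the order of differentiation. On a piece $N$ with $\epsilon=\|X\|_{L^2(N)}>0$, interpolation gives $\|X/\epsilon\|_{H^l}\lesssim\epsilon^{0-}$. In particular, the number $w$ that Proposition~\ref{prop:compact} assigns to $X/\epsilon$ satisfies $1/w\lesssim\epsilon^{0-}$.

\emph{Step 1: a weight on the collar.}
Fix $\Sigma$. For $|t|\le1/2$ let $m_-(t)$ and $m_+(t)$ be the integrals of $|X|^2$ over the parts of $N_-\cup N_+$ assigned to the two sides of level $t$:
\[
 m_\pm(t)=\|X\|^2_{L^2(N_\pm)}\mp\int_0^t\!\int_\Sigma|X|^2 .
\]
Their sum does not depend on $t$. Put $m=m_-m_+/(m_-+m_+)$, or $m=0$ if the sum vanishes. Then $\frac12\min m_\pm\le m\le\min m_\pm$. Interpolation on the two slabs of width $1/2$ adjacent to level $t$ gives
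\begin{equation}\label{eq:Xm}
 |\partial^\nu X(t,\cdot)|\lesssim m(t)^{1/2-}
\end{equation}
for every multi-index $\nu$. Hence $|m_\pm^{(j)}|\lesssim m^{1-}$ for $j\ge1$, and the Leibniz rule gives $|m^{(j)}|\lesssim m^{1-}$.

Fix a nondecreasing $\psi$ equal to zero on $(-\infty,1/4]$ and to one on $[1/2,\infty)$. Interpolation on left half-lines gives $|\psi^{(j)}|\lesssim\psi^{1-}$. On each side of $\Sigma$, with $\epsilon$ and $w$ taken from the piece on that side, define
\[
 \widetilde m=m+\psi(r/w)(\epsilon^2-m).
\]
If $\epsilon=0$, set $\widetilde m=m=0$ on that side. The function $\widetilde m$ is smooth, since it equals $m$ near $t=0$. From $m\le\epsilon^2$ we get
\[
 \max\bigl(m,\psi(r/w)\epsilon^2\bigr)\le\widetilde m\le\epsilon^2 .
\]
A term of $\widetilde m^{(j)}$ in which $\psi$ is differentiated is at most $C_\eta\psi(r/w)^{1-\eta}\epsilon^{2-2\eta}$. The other terms are $\lesssim m^{1-}$ for $j\geq 1$. Thus $|\widetilde m^{(j)}|\lesssim\widetilde m^{1-}$.

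\emph{Step 2: a solution on the collar.}
Write $X=X^\perp+f\partial_t$ with $dt(X^\perp)=0$. Where $\widetilde m>0$, put
\[
 a=\widetilde m^{1/8},\qquad b_1=X^\perp/a,\qquad b_2=f/a^2 .
\]
The chain rule and \eqref{eq:Xm} give
\begin{equation}\label{eq:ab}
 |\partial^\nu a|\lesssim\widetilde m^{1/8-},\qquad
 |\partial^\nu b_1|\lesssim\widetilde m^{3/8-},\qquad
 |\partial^\nu b_2|\lesssim\widetilde m^{1/4-}.
\end{equation}
So all three extend smoothly by zero to $\{\widetilde m=0\}$, where $X$ also vanishes. Define
\[
 Y^0=a\,\partial_t,\qquad Z^0=\int_0^tb_1\,dt+\Big(a\int_0^tb_2\,dt\Big)\partial_t .
\]
Since $a$ depends only on $t$, we have $[Y^0,Z^0]=ab_1+a^2b_2\partial_t=X$. On each side, $\|Y^0\|_{C^k}\lesssim\epsilon^{1/4-}$ and $\|Z^0\|_{C^k}\lesssim\epsilon^{3/4-}$.

\emph{Step 3: filling the pieces.}
On a piece with $\epsilon=0$ use the pair $(0,0)$, which agrees there with $(Y^0,Z^0)$. Let $\epsilon>0$. For $w/2\le r\le w$ we have $a=\epsilon^{1/4}$, so
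\[
 V=\epsilon^{-3/4}Z^0-\epsilon^{-1}\int_0^tX\,dt
\]
does not depend on $t$ there. Regard $V$ as a section of $TN|_{\partial N}$; it satisfies $\|V\|_{C^l}\lesssim\epsilon^{0-}$. Let $(Y,Z)$ be the pair that Proposition~\ref{prop:compact} assigns to $(X/\epsilon,V)$. For $r\le w$ it is $(\partial_t,V+\epsilon^{-1}\int_0^tX\,dt)$. Hence $(\epsilon^{1/4}Y,\epsilon^{3/4}Z)$ agrees with $(Y^0,Z^0)$ for $w/2\le r\le w$. Use $(Y^0,Z^0)$ for $r\le w$, and $(\epsilon^{1/4}Y,\epsilon^{3/4}Z)$ on the rest of the piece. This defines a section of the bracket with
\begin{equation}\label{eq:piece}
 \|Y_X\|_{C^k(N)}+\|Z_X\|_{C^k(N)}\lesssim\|X\|_{L^2(N)}^{1/4-}.
\end{equation}
In particular, it preserves compactness of supports.

To check continuity, let $X_i\to X$. The sequence is bounded. On a piece where $X$ vanishes, the factors tend to zero by \eqref{eq:piece}. On any other piece, $\epsilon$, $w$, and $\widetilde m$ converge. By \eqref{eq:ab}, the quantities $a,b_1,b_2$ converge pointwise and are bounded in every $C^k$, so they converge in $C^\infty$. Then $Y^0$, $Z^0$, and $V$ converge, and so does the pair given by Proposition~\ref{prop:compact}.
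\end{proof}

\section{Obstructions on the circle and at the zero field}\label{sec:obstruction}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:cont}(a)]
Suppose the bracket has a continuous section on $\R/2\pi\mathbb Z$. Write the factors of $h\,\partial_x$ as $y\,\partial_x$ and $z\,\partial_x$, and put $\gamma_h=(y,z)$. Then
\[
 h=\det(\gamma_h,\gamma_h'),\qquad h'=\det(\gamma_h,\gamma_h'').
\]
So $\gamma_h(x)\neq0$ unless $h(x)=h'(x)=0$. Consider
\[
 h_{s,t}(x)=\cos s+\sin s\,\sin(x-t),\qquad 0\le s\le\pi .
\]
Its value and derivative at $x=t$ are $\cos s$ and $\sin s$. Therefore $(s,t)\mapsto\gamma_{h_{s,t}}(t)$ is a homotopy of loops in $\R^2\setminus\{0\}$ from $\gamma_1$ to $\gamma_{-1}$. But $\gamma_1$ has positive angular velocity and $\gamma_{-1}$ has negative angular velocity, so their winding numbers differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}(c)]
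The fields $Y=Y_0$ and $Z=Z_0$ commute. Differentiating $[Y_{sX},Z_{sX}]=sX$ at $s=0$ gives
\begin{equation}\label{eq:onto}
 [Y,\Vect(M)]+[Z,\Vect(M)]=\Vect(M).
\end{equation}
Suppose $Y,Z$ are dependent at some point. After an invertible constant linear change, $Z$ has a zero. Let $K$ be a minimal nonempty compact $\varphi^Y$-invariant subset of the zero set of $Z$.

If $Y$ vanishes at some $p\in K$, then $\ad_Y$ and $\ad_Z$ act on the finite-dimensional space of $1$-jets of fields at $p$. They commute, and both annihilate the jet of $\sum x^i\partial/\partial x^i$, in coordinates centered at $p$. Their joint generalized kernel is thus a nonzero invariant direct summand on which they are simultaneously strictly triangular. Their images do not span it, contradicting \eqref{eq:onto}.

Suppose then that $Y$ has no zero on $K$. For a torsion-free connection, the endomorphism $A=\nabla Z$ of $TM|_K$ commutes with the flow of $Y$, and $[Z,U]=-AU$ on $K$. A semicontinuous invariant integer-valued function on $K$ is constant, by minimality. So each $\im A^j$ is a subbundle. We have $AY=0$ and $\ker A\cap\im A^n=0$. By minimality again, there is $j\ge0$ such that $Y$ defines a nowhere zero invariant section $s_0$ of $\im A^j/\im A^{j+1}$.

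For $U\in\Vect(M)$ let $\pi(U)$ be the class of $A^jU|_K$ in this quotient bundle. Since $A^j$ has constant rank on $K$, Cramer's rule and a partition of unity show that $s_0$ is in the image of $\pi$. Also $\pi([Z,U])=0$. By \eqref{eq:onto}, the Lie derivative $\mathcal L_Y$ maps the image of $\pi$ onto itself. Choose $s_1,s_2,\dots$ in this image with $\mathcal L_Ys_{k+1}=s_k$. Then
\[
 (\varphi^Y_t)^*s_k=\sum_{i=0}^k\frac{t^i}{i!}\,s_{k-i},
\]
so the span of $s_0,\dots,s_k$ has constant dimension on $K$. Let $k$ be maximal such that these sections are pointwise independent. Then $s_{k+1}=\sum_{i\le k}f_is_i$ with continuous $f_i$. Pulling back by the flow and comparing coefficients of $s_k$ gives $f_k\circ\varphi^Y_t=f_k+t$. This is impossible on a compact set.
\end{proof}

\section{Smooth solutions with surjective linearization}\label{sec:spanning}

From now on $M$ is analytic. By Grauert's theorem \cite{Grauert} we regard it as a closed analytic submanifold of some $\R^d$. The induced metric and its connection give an analytic inner product on the bundle $J^1TM$ of $1$-jets of vector fields. Analytic fields are dense in $\Vect(M)$ in the strong $C^2$ topology, by Whitney's approximation theorem \cite{Whitney} and orthogonal projection onto $TM$.

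For a pair $y=(Y,Z)$ put $\cD(y)=[Y,Z]$. Then
\[
 \cD(y+v)=\cD(y)+\cD'(y)v+\cD(v),\qquad \cD'(y)(U,V)=[U,Z]+[Y,V].
\]
Call $y$ \emph{spanning} at $p$ if the $1$-jets at $p$ of the Lie algebra generated by $Y,Z$ fill $J^1_pTM$. Given finitely many Lie monomials $A_i=A_i(Y,Z)$ and constants $c_i>0$, form the Gram operator
\begin{equation}\label{eq:gram}
 G(y)=\sum_ic_i\,\langle j^1A_i,\,\cdot\,\rangle\,j^1A_i
\end{equation}
on $J^1TM$. If $y$ is spanning on a compact set, then $G(y)$ is invertible there as soon as enough monomials are included.

\begin{lemma}[Differential right inverse]\label{lem:inverse}
Fix the monomials and constants in \eqref{eq:gram}. Where $G(y)$ is invertible, $\cD'(y)$ has a right inverse $\cR(y)$. For some $q\ge1$, it is a linear differential operator of order at most $q$ whose coefficients are analytic functions of $j^qy$. In an analytic chart they extend holomorphically to all complex jets with $\det G\ne0$, over any domain to which the inner product extends.
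\end{lemma}

\begin{proof}
Let $e$ be the $1$-jet with value zero and derivative the identity. Put $f_i=c_i\langle j^1A_i,G^{-1}e\rangle$, so that $\sum f_i\,j^1A_i=e$. In coordinates this reads $\sum f_iA_i=0$ and $\sum f_i\,DA_i=\mathrm{Id}$. The divergence of the first identity gives $\sum A_i(f_i)=-n$. Hence, for every field $W$,
\[
 \sum_i[A_i,f_iW]=\sum_iA_i(f_i)\,W+\sum_if_i\,(DW\cdot A_i-DA_i\cdot W)=-(n+1)W .
\]
By the Jacobi identity, $\ad_{A_i}=\ad_Y\circ P_i-\ad_Z\circ Q_i$ for fixed noncommutative polynomials $P_i,Q_i$ in $\ad_Y,\ad_Z$; compare \cite[Lemma~1]{Romankov}. Take
\[
 \cR(y)W=-\frac1{n+1}\sum_i\bigl(Q_i(f_iW),\,P_i(f_iW)\bigr).\qedhere
\]
\end{proof}

We use the Nash--Moser theorem in the following form \cite[Theorem~III.1.1.3]{Hamilton}. A smooth tame map between open subsets of tame Fr\'echet spaces is locally surjective, hence open, if its derivative has a smooth tame family of right inverses. On a compact manifold with boundary, the smooth sections of a vector bundle form a tame space, as do those vanishing to infinite order on the boundary, and differential operators are smooth tame maps \cite[\S\S II.1.3, II.2.2]{Hamilton}.

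\begin{lemma}[Gluing]\label{lem:glue}
Let $\cD(y)=X$ on $M$. Let $K\subset O$ with $K$ compact and $O$ open, and suppose that $y$ is spanning on $O\setminus K$. Let $y_i\to y$ in $C^\infty(O)$, with $\cD(y_i)=X$ on $O$. Then for large $i$ there are solutions $\widetilde y_i$ on $M$, converging to $y$, which equal $y_i$ near $K$ and equal $y$ outside a fixed compact subset of $O$.
\end{lemma}

\begin{proof}
Put $x_i=y+\chi(y_i-y)$, where $\chi$ equals one near $K$ and has compact support in $O$. The errors $X-\cD(x_i)$ tend to zero. They are supported in the interior of a fixed compact domain with smooth boundary in $O\setminus K$. Let $\Gamma$ be the space of fields on this domain, and $\Gamma_0$ the subspace of those flat on its boundary. Near $(y,0)$, consider
\[
 \Gamma^2\times\Gamma_0^2\to\Gamma^2\times\Gamma_0,\qquad
 (x,v)\mapsto\bigl(x,\cD(x+v)-\cD(x)\bigr).
\]
Its derivative has the smooth tame family of right inverses
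\[
 (\dot x,W)\mapsto\bigl(\dot x,\ \cR(x+v)(W-\cD'(v)\dot x)\bigr).
\]
By openness there are $v_i\to0$ in $\Gamma_0^2$ with $\cD(x_i+v_i)=X$. Extend $v_i$ by zero and put $\widetilde y_i=x_i+v_i$.
\end{proof}

\begin{lemma}[Genericity]\label{lem:generic}
On any manifold, the everywhere spanning pairs are dense in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Where $Y\ne0$, use coordinates with $Y=\partial_t$. The $1$-jets of $\ad_Y^{2k}Z=\partial_t^{2k}Z$ for $0\le k\le L$ involve disjoint sets of derivatives of $Z$. Thus the bundle map sending $j^{2L+1}(Y,Z)$ to this tuple of $1$-jets is linear and onto in $j^{2L+1}Z$, and so is a submersion over $\{Y\ne0\}$. For large $L$, the tuples that fail to span form a finite union of submanifolds of codimension greater than $n$. The same holds with $Y$ and $Z$ exchanged, and $\{Y=Z=0\}$ has codimension $2n>n$. Jet transversality now gives the result.
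\end{proof}

\begin{proposition}[A spanning solution]\label{prop:spanning}
If $X$ is analytic and not identically zero, there is a smooth everywhere spanning pair $y$ with $\cD(y)=X$.
\end{proposition}

\begin{proof}
\emph{Step 1: local forms.}
Let $(B_k)$ be a basis of the affine fields on $\R^n$, and choose distinct $\theta_k\in(1,2)$. For small $\epsilon>0$ there is a field $X_*$ on $\R^n$ with $dt(X_*)\ge1/2$, equal to $\partial_t$ for $t\le1$ and outside a compact set, and equal to $\partial_t+\epsilon B_k(t-\theta_k,u)$ near $\{\theta_k\}\times D_1$. The map $(t,u)\mapsto\varphi_t^{X_*}(0,u)$ is a diffeomorphism of $\R^n$ which straightens $X_*$. For $u\in D_1$, the $1$-jets at $(0,u)$ of the translates $X_*(t+\theta,u)$, $0\le\theta\le2$, span all $1$-jets.

Take $S$ and the boxes from Lemma~\ref{lem:system}. By analyticity, $X$ has a flow box inside each set $\inte T_{3R}$. For a regular box, we can therefore embed $T_{2R}$ in that flow box, with either orientation, so that $X$ pulls back to a positive constant multiple of $X_*$. For a singular box, $[S_\pm,\partial_t]$ does not vanish at the origin. So we can likewise embed a small ball about the origin so that $X$ pulls back to $[S_\pm,\partial_t]$.

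By the disk theorem these embeddings extend to diffeomorphisms supported in the sets $\inte T_{3R}$. Push $S$ and the boxes forward by them. Lemma~\ref{lem:system} still holds, and each box now contains an open set $O_i$, lying in a flow box of $X$, of one of two kinds:
\begin{itemize}
\item in a regular box, $O_i=\inte T_{2R}$ and $X=\alpha_iX_*$ there, with $\alpha_i>0$;
\item in a singular box, $O_i$ is a neighborhood of the zero of $S$ and $X=[S,\partial_t]$ there.
\end{itemize}
Choose a cutoff $\chi$ whose support is a union of compact sets $K_i\subset O_i$, with $\chi=1$ near each regular $T_R$ and near each zero of $S$. Choose $Z_1$ equal to $\partial_t$ near those zeros. Let $F$ be the complement of an open neighborhood of the zeros on which $\chi=1$ and $Z_1=\partial_t$.

\emph{Step 2: a solution that is spanning outside the $K_i$.}
The $S$-orbit of any $p\in F$ meets a regular core, and so contains a segment $[0,2]\times\{u\}$ with $u\in D_1$. Hence finitely many of the jets $j_p^1((\varphi^S_s)^*X)$ span $J_p^1TM$. The orbit segments involved lie in a locally finite family of compact sets, by Lemma~\ref{lem:system}(ii). So this property persists, for all $p\in F$, when $S$ is replaced by a sufficiently close field $S'$ in the strong $C^2$ topology. Take $S'$ analytic. The curve $s\mapsto j^1_p((\varphi_s^{S'})^*X)$ is then analytic, and its values lie in the span of its derivatives at zero. Thus
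\begin{equation}\label{eq:span}
 \text{the jets }j_p^1(\ad_{S'}^kX),\ k\ge0,\text{ span }J_p^1TM\text{ for every }p\in F.
\end{equation}

Put $Y_1=\chi S+(1-\chi)S'$. The error $X-[Y_1,Z_1]$ is supported in $F$. If $S'$ is close enough to $S$, formula \eqref{eq:transport} moves it into the regular cores by a change of $Z_1$. Lemma~\ref{lem:box}, with the single interval $[0,1]$, removes it there. We obtain a solution $y=(Y,Z)$ with $Y=S'$ outside $\bigcup K_i$. Since $X=[Y,Z]$, statement \eqref{eq:span} shows that $y$ is spanning outside $\bigcup K_i$.

\emph{Step 3: the remaining sets.}
Fix $i$. By Lemma~\ref{lem:generic} there are spanning pairs $x_j\to y$ on $O_i$. Use coordinates on $O_i$ in which $X=\partial_t$, and take an open set $O$ with $K_i\subset O\Subset O_i$. With a fixed cutoff, extend $\cD(x_j)$ from a neighborhood of $\overline O$ to a field $X_j$ on $\R^n$ equal to $\partial_t$ outside a compact set. Then $X_j\to\partial_t$. The maps $g_j(t,u)=\varphi_t^{X_j}(0,u)$ are diffeomorphisms for large $j$, tend to the identity, and satisfy $g_j^*X_j=\partial_t$. So the pairs $g_j^*x_j$ are spanning solutions on $O$ which tend to $y$.

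By Lemma~\ref{lem:glue} they extend from a neighborhood of $K_i$ to solutions which tend to $y$ and equal $y$ outside a compact subset of $O$. The neighborhood is the fixed set where the cutoff of that lemma equals one. For large $j$ these solutions are therefore spanning throughout $O_i$, by openness. Do this in each of the disjoint sets $O_i$.
\end{proof}

\section{Completion of the analytic proof by Newton's method}\label{sec:analytic}

At each $p\in M$ fix an analytic parametrization $\iota$ with $\iota(0)=p$ and $d\iota(0)$ isometric. In these coordinates consider the sets
\[
 \Delta_\varrho=\{z\in\C^n:|\Re z|+2|\Im z|\le\varrho\}.
\]
We call $\Delta_\varrho$ a \emph{diamond} if $0<\varrho<\varrho_p$. Here $\varrho_p$ is small enough for the next proof, and so small that $\iota$, $X$, the inner product on $J^1TM$, and the orthogonal projection $\Pi:\R^d\to TM$ extend holomorphically near $\Delta_{\varrho_p}$. The point of this shape is that Gaussian smoothing loses nothing on it. The contour argument below is of the kind used by Baouendi and Treves \cite{BT}.

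\begin{lemma}[Analytic smoothing]\label{lem:smooth}
Let $f\in C_c^\infty(M)$ and $L\ge1$. There are entire functions $f_\sigma$ on $\C^d$, real on $\R^d$, such that as $\sigma\to0$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f_\sigma-f=O(\sigma^L)$ locally uniformly on $M$;
\item $f_\sigma$ is uniformly bounded on $\{|\Im z|\le C\sigma\}$, for each $C$;
\item if $f$ extends holomorphically near a diamond $\Delta$, then $f_\sigma\to f$ uniformly on a neighborhood of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z^2=\sum z_i^2$ and
\[
 H_\sigma(z)=(\pi\sigma^2)^{-n/2}\int_Me^{-(z-x)^2/\sigma^2}f(x)\,d\mathrm{vol}(x).
\]
The kernel has modulus $\exp\bigl((|\Im z|^2-|\Re z-x|^2)/\sigma^2\bigr)$, so $H_\sigma$ satisfies (ii). By Laplace's method, $H_\sigma|_M$ has a locally uniform asymptotic expansion in powers of $\sigma$ with leading term $f$. Choose $a_1,\dots,a_L$ with $\sum a_k=1$ and $\sum a_kk^j=0$ for $0<j<L$. Then $f_\sigma=\sum a_kH_{k\sigma}$ satisfies (i) and (ii).

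For (iii), suppose $f\circ\iota$ is holomorphic near $\Delta_{\varrho}$, where $\Delta\subset\inte\Delta_\varrho$. By Vitali's theorem and (i), it suffices to bound $H_\sigma\circ\iota$ on $\inte\Delta_\varrho$ uniformly in $\sigma$. Choose a complex ball $B$ about zero, near whose closure $\iota$ and the volume density are holomorphic, so small that
\begin{equation}\label{eq:cone}
 \Re\bigl(\iota(z)-\iota(z')\bigr)^2\ge\tfrac12|\Re(z-z')|^2
 \quad\text{if }z,z'\in B,\quad |\Im(z-z')|\le\tfrac12|\Re(z-z')| .
\end{equation}
Take $\varrho_p$ so small that $\Delta_{\varrho_p}\subset B$ and that $\Re(\iota(z)-x)^2$ has a positive lower bound for $z\in\Delta_{\varrho_p}$ and $x\in M\setminus\iota(B\cap\R^n)$. The integral over these $x$ is exponentially small.

Let $z\in\inte\Delta_\varrho$, and put $\ell=\varrho-|\Re z|>2|\Im z|$. In the integral over $B\cap\R^n$, deform the contour linearly to
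\[
 z'(x)=x+i\max\bigl(0,\,1-|x-\Re z|/\ell\bigr)\Im z .
\]
The moving part stays in $\Delta_\varrho$, where the integrand is a holomorphic $n$-form. By Stokes' theorem the integral is unchanged. The new contour has bounded Jacobian, and $z,z'(x)$ satisfy the hypothesis of \eqref{eq:cone}. So its contribution is at most $C\sigma^{-n}\int e^{-|x-\Re z|^2/2\sigma^2}dx\le C'$.
\end{proof}

For fixed Gram data \eqref{eq:gram}, the \emph{Newton sequence} starting at $x_0$ is
\[
 x_{k+1}=x_k+\cR(x_k)\bigl(X-\cD(x_k)\bigr).
\]
It is defined without reference to a chart, so its convergence can be tested in any chart. In the next lemma, $E_s$ is the $s$-neighborhood of a set $E\subset\C^n$ in the maximum norm.

\begin{lemma}[Newton convergence]\label{lem:newton}
In an analytic chart, let $\mathcal K$ be a compact set of complex $q$-jets with $\det G\ne0$, over a domain where $X$ and the inner product are holomorphic. There are $c,C>0$ with the following property. Suppose $0<s\le1$, the pair $x_0$ is holomorphic on $E_s$ with $q$-jets in $\mathcal K$, and
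\[
 \epsilon_0=\sup_{E_s}|X-\cD(x_0)|\le cs^{2q+1}.
\]
Then the Newton sequence converges uniformly on $E_{s/2}$ to a holomorphic solution $x_\infty$, and $|x_\infty-x_0|\le Cs^{-q}\epsilon_0$ there.
\end{lemma}

\begin{proof}
Put $s_k=(1+2^{-k})s/2$ and $d_k=s_k-s_{k+1}=2^{-k-2}s$. Let $v_k=x_{k+1}-x_k$, and let $\epsilon_k$ be the supremum of $|X-\cD(x_k)|$ on $E_{s_k}$. Fix a compact neighborhood of $\mathcal K$ on which the coefficients of $\cR$ are holomorphic. As long as the jets of $x_k$ lie in it, Cauchy's estimates give $|D^jv_k|\le Cd_k^{-q-j}\epsilon_k$ on $E_{s_{k+1}}$ for $j\le q$. Since $X-\cD(x_{k+1})=-\cD(v_k)$, the numbers $\beta_k=d_k^{-2q-1}\epsilon_k$ satisfy $\beta_{k+1}\le C'\beta_k^2$. For small $c$ this gives $\beta_k\le2^{-k}\beta_0$. The total change of the $q$-jets is then $O(\beta_0)$, so they remain in the chosen neighborhood and the induction continues. Summing $|v_k|\le Cd_k^{q+1}\beta_k$ gives the stated bound.
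\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:an} in dimension $n\ge2$]
We may assume $X\neq0$. Call a \emph{stage} a smooth everywhere spanning solution $y$, together with Gram data and a finite set of diamonds, such that near each of these diamonds $y$ extends holomorphically and $\det G(y)\ne0$. Proposition~\ref{prop:spanning} gives a stage with no diamonds.

\emph{Claim.} Given a stage, a compact set $K\subset M$, and $\epsilon>0$, there is a new stage whose diamonds include the old ones and have interiors covering $K$, and whose solution differs from $y$ by less than $\epsilon$ on the old diamonds.

To prove it, enlarge $K$ to contain the real points of the old diamonds, and take a relatively compact open set $O\supset K$. Add finitely many monomials to the Gram data so that $G(y)$ is invertible on $\overline O$. Give them constants $c_i>0$ so small that $\det G(y)$ still has no zero on the old diamonds. This fixes $\cR$ and $q$.

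Let $L>q$ be large. Multiply $y$ by a compactly supported cutoff equal to one near $\overline O$, apply Lemma~\ref{lem:smooth} to its $2d$ components, and project by $\Pi$. This gives analytic pairs $y_\sigma$. We study the Newton sequence starting at $y_\sigma$ on two kinds of complex domain.

First let $a\in\overline O$, and work in finitely many fixed analytic charts, so that all estimates are uniform in $a$. Let $P_a$ be the Taylor polynomial of $y$ at $a$ of degree $L$. The difference $y_\sigma-P_a$ is bounded on the polydisk of radius $\sigma$ about $a$, and is $O(\sigma^L)$ at its real points. By the two-constants theorem, applied one variable at a time, it is $O(\sigma^{\vartheta L})$ on the polydisk of radius $\sigma/2$, where $\vartheta\in(0,1)$ depends only on $n$. Moreover, $X-\cD(P_a)$ vanishes to order $L$ at $a$. On the polydisk of radius $\sigma/4$ we therefore have, for large $L$,
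\[
 j^qy_\sigma=j^qy(a)+o(1),\qquad X-\cD(y_\sigma)=O(\sigma^{\vartheta L-1}).
\]
If $\vartheta L>2q+2$, Lemma~\ref{lem:newton} applies for small $\sigma$, with $E=\{a\}$ and $s=\sigma/4$. So the Newton sequence converges near $\overline O$ to a real analytic solution $\widehat y_\sigma$. Cauchy's estimates for $\widehat y_\sigma-P_a$ give
\begin{equation}\label{eq:real}
 \|\widehat y_\sigma-y\|_{C^l(\overline O)}=O(\sigma^{\vartheta L-q-1-l})\qquad(l\le L).
\end{equation}

Next let $\Delta$ be an old diamond. By Lemma~\ref{lem:smooth}(iii), $y_\sigma\to y$ uniformly near $\Delta$. Thus Lemma~\ref{lem:newton} applies for small $\sigma$, with $E=\Delta$ and a fixed small $s$. At real points the Newton sequence is the same as before. Hence $\widehat y_\sigma$ extends holomorphically near $\Delta$ and tends to $y$ uniformly there.

Letting $L\to\infty$ and choosing $\sigma=\sigma(L)$ small, we obtain from \eqref{eq:real} analytic solutions on $O$ which tend to $y$ in $C^\infty(O)$. They are holomorphic near the old diamonds and tend to $y$ on them in $C^q$. Lemma~\ref{lem:glue} extends them from a neighborhood of $K$ to smooth solutions on $M$. A late term of this sequence is everywhere spanning, is $\epsilon$-close to $y$ on the old diamonds, and has $\det G\ne0$ on them and on $K$. Since it is analytic near $K$, we can add finitely many small diamonds whose interiors cover $K$. This proves the claim.

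Apply the claim to an exhaustion of $M$ by compact sets, with $\epsilon=2^{-j}$ at the $j$th step. On each diamond that occurs, the solutions are eventually holomorphic and converge uniformly. The interiors of these diamonds cover $M$. The limit is therefore a real analytic pair on $M$, and it satisfies $[Y,Z]=X$ because the derivatives converge as well.
\end{proof}

\section{A cotangent-bundle consequence}\label{sec:cotangent}

As in \cite[Section~7]{Zeng}, associate with a field $V$ the function $\ell_V(\alpha)=\alpha(V)$ on $T^*M$. This identifies $\Vect(M)$ topologically with the smooth fiberwise linear functions, and analytic fields with analytic ones. For the Poisson bracket with $\{q^i,p_j\}=\delta^i_j$, one has $\ell_{[Y,Z]}=\{\ell_Z,\ell_Y\}$. Our two theorems therefore give the following.

\begin{corollary}
If no component of $M$ is a circle, every smooth fiberwise linear function $F$ on $T^*M$ is the Poisson bracket of two such functions depending continuously on $F$. If $M$ is any analytic manifold, every analytic fiberwise linear function on $T^*M$ is the Poisson bracket of two analytic ones.\qed
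\end{corollary}

\begin{remark}
The two constructions are separate, and we do not claim that the continuous section preserves analyticity. Theorem~\ref{thm:cont}(c) leaves open whether a section can be differentiable at zero on a closed manifold carrying a locally free action of $\R^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} R.~B. Andrist and A.~Regeta, \emph{The bracket width for Lie algebras of vector fields is finite}, arXiv:2608.24849 (2026).

\bibitem{BT} M.~S. Baouendi and F.~Treves, \emph{A property of the functions and distributions annihilated by a locally integrable system of complex vector fields}, Ann. of Math. \textbf{113} (1981), 387--421.

\bibitem{DKR} A.~Dubouloz, B.~Kunyavskii, and A.~Regeta, \emph{Bracket width of simple Lie algebras}, Doc. Math. \textbf{26} (2021), 1601--1627.

\bibitem{Grauert} H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

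\bibitem{GJ} R.~E. Greene and H.~Jacobowitz, \emph{Analytic isometric embeddings}, Ann. of Math. \textbf{93} (1971), 189--204.

\bibitem{Greilhuber} Greilhuber, question and comments on Mathematics Stack Exchange (2021), as cited in \cite{Zeng}.

\bibitem{Gromov} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{HRT} S.~Haller, T.~Rybicki, and J.~Teichmann, \emph{Smooth perfectness for the group of diffeomorphisms}, J. Geom. Mech. \textbf{5} (2013), 281--294.

\bibitem{Hamilton} R.~S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem{Hirsch} M.~W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{KM} A.~Kriegl and P.~W. Michor, \emph{The Convenient Setting of Global Analysis}, American Mathematical Society, 1997.

\bibitem{Nash} J.~Nash, \emph{Analyticity of the solutions of implicit function problems with analytic data}, Ann. of Math. \textbf{84} (1966), 345--355.

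\bibitem{Romankov} V.~A. Roman'kov, \emph{The commutator width of some relatively free Lie algebras and nilpotent groups}, Sib. Math. J. \textbf{57} (2016), 679--695.

\bibitem{Whitney} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem{Wilson} F.~W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. \textbf{84} (1966), 529--536.

\bibitem{Zeng} Z.~Zeng, \emph{Single Lie brackets on closed manifolds}, arXiv:2609.05958 (2026).

\end{thebibliography}

\end{document}
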